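\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gnp}{\mathcal G_{n,p}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\e}{\mathrm e}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title[Nucleation in graph bootstrap percolation]
{Nucleation and critical droplets in graph bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

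\begin{abstract}
For $r\ge5$, Bartha, Kolesnik, Kronenberg and Peled located the sharp threshold for $K_r$-percolation of $\Gnp$. They left open how percolation occurs and whether there is a critical droplet. We show that nucleation governs the subcritical phase, and we find its exact cost. From $p\gg1/n$ to within a polynomially small distance of the threshold, we determine the logarithm of the percolation probability, including the leading constant, and the critical size of a planted clique. Both have order $L=(np^{r-2})^{-1/(r-3)}$. Just above the threshold, on the other hand, there is no percolating subgraph of order $L$: the smallest one of unbounded order has $\Theta(L\log n/\log\log n)$ vertices. The proofs rest on a rank inequality in the generic rigidity matroid, which also answers the rigidity question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

The {\it $K_r$-dynamics} on a graph $G$ repeatedly add any missing edge that completes a copy of $K_r$. The process goes back to the work of Bollob\'as \cite{Bol68} on weak saturation. We write $\langle G\rangle$ for the final graph, and say that $G$ {\it percolates} if $\langle G\rangle$ is the complete graph on $V(G)$. Balogh, Bollob\'as and Morris \cite{BBM12} asked when the random graph $\Gnp$ percolates. For $r\ge5$, the sharp threshold was found by Bartha, Kolesnik, Kronenberg and Peled \cite{BKKP}.

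Many bootstrap models percolate by {\it nucleation}: a small droplet grows against the odds until it reaches a critical size, and then takes over. The basic problem for such a model is to find this size and the probability of reaching it. For $K_r$-percolation with $r\ge5$, it has not been clear that there is any such picture. The threshold in \cite{BKKP} comes from tree-like graphs that add one edge each, and no droplet appears in the proof. How percolation occurs, and whether there is a critical droplet, are raised as open problems in \cite[\S8.1]{BKKP}.

In this work we identify the droplet on both sides of the threshold. Below it, we show that the percolation probability agrees, to leading exponential order, with that of one explicit nucleation mechanism. Above it, we find the order of the smallest large percolating subgraph.

\subsection{Main results}

Throughout, $r\ge5$ is fixed, and
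\[
d=r-2,\qquad N=\binom r2,\qquad \lambda=\frac{N-2}{d},\qquad
\alpha=\frac{(N-1)^{N-1}}{(N-2)^{N-2}}.
\]
Define $\gamma>0$ by $d!\gamma^d=\alpha$, and put $z=\gamma np^\lambda$. By \cite{BKKP}, the sharp threshold is at $z=1$. For $z\le1$, let $\rho=\rho(z)$ be the smallest positive root of
\[
\rho=1+(z^d/\alpha)\rho^{N-1}.
\]
It increases from $1$ to $(N-1)/(N-2)$ on $[0,1]$. For fixed $z<1$, it is the factor by which the dynamics typically increase the number of edges \cite{BKKP}.

\begin{theorem}\label{T_main}
There is an $\eta=\eta(r)>0$ such that, if $np\to\infty$ and $z\le1-n^{-\eta}$, then
\[
\log\P(\langle\Gnp\rangle=K_n)\sim
-\frac{(d-1)^2}{d}\left(\frac{(d-1)!}{n(\rho p)^d}\right)^{1/(d-1)}.
\]
\end{theorem}

The right side has order
\[
L=(np^d)^{-1/(d-1)}.
\]
In particular, the cost of percolation does not vanish on this scale as $z\to1$. For instance, when $r=5$ the probability is still $\exp(-\Theta(n^{1/16}))$ at $z=1-n^{-\eta}$.

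Theorem \ref{T_main} is the case $A=\emptyset$ of the next result, in which a clique $K_A$ is planted on a set $A$. Put
\[
a_c=\left(1-\frac1d\right)\left(\frac{(d-1)!}{n(\rho p)^d}\right)^{1/(d-1)},
\qquad h(u)=1-u+u\log u,
\]
with $h(0)=1$.

\begin{theorem}\label{T_seed}
Let $p$ be as in Theorem \ref{T_main}, and let $A\subset[n]$ be a deterministic set with $|A|/a_c\to u$.
\begin{enumerate}
\item If $0\le u\le1$, then
\[
\log\P(\langle\Gnp\cup K_A\rangle=K_n)=-(d-1)(h(u)+o(1))a_c.
\]
\item If $u>1$ then, with high probability, $\langle\Gnp\cup K_A\rangle$ contains a clique on $n-o(n)$ vertices. If also $np\gg\log n$, then it is complete with high probability.
\end{enumerate}
\end{theorem}

These bounds are strong enough to handle adversarial changes.

\begin{corollary}\label{C_add}
Let $p$ be as in Theorem \ref{T_main}. With high probability, the least number of edges whose addition makes $\Gnp$ percolate is $\Theta(L/\log(np))$.
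\end{corollary}

We turn to the supercritical phase. A union bound excludes percolating subgraphs of order $1\ll k\ll L$, and a critical droplet of order $L$ is suggested as a possibility in \cite[\S8.1]{BKKP}. The true order is larger.

\begin{theorem}\label{T_drop}
Fix $z>1$, and put $L_*=L\log n/\log\log n$. There are constants $c,C>0$ such that, with high probability, $\Gnp$ has no percolating subgraph of any order in $[C,cL_*]$, and has percolating subgraphs of every order in $[CL_*,n]$.
\end{theorem}

Our main tool also settles the question in \cite[\S8.4]{BKKP}. A {\it $K_r$-tree} is a union of copies of $K_r$, each of which, after the first, meets the union of the previous ones in exactly two adjacent vertices. We write $\cl$ for closure in the generic $d$-dimensional rigidity matroid.

\begin{theorem}\label{T_rigid}
Let $T$ be a $K_r$-tree, and let $G$ be a graph with $x\ge1$ vertices in $T$. Then only $O(x)$ vertices of $T$ are incident to an edge of $\cl(G\cup T)$ that is not in $T$.
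\end{theorem}

\subsection{Related work}

For bootstrap percolation on grids, the nucleation picture was established by Aizenman and Lebowitz \cite{AL88}, and its exact cost in two dimensions by Holroyd \cite{Hol03}. For the $d$-neighbor dynamics on $\Gnp$, the critical size is due to Janson, \L uczak, Turova and Vallier \cite{JLTV12}, and the rate function to Angel and Kolesnik \cite{AK21}. The formulas in Theorem \ref{T_seed} are theirs, with $p$ replaced by $\rho p$. Our contribution is to show that the $K_r$-dynamics achieve this improved rate and can do no better. The threshold for $r=4$ is determined by nucleation \cite{AK18,AK21,Kol22}. Those arguments rely on a clique merging process that has no counterpart for $r\ge5$.

Witness graphs were introduced in \cite{BBM12} and studied further in \cite{BK24,BKKP}, where first moment bounds are applied to witness graphs of logarithmic size. We know of no earlier upper bound on the percolation probability at the scale $\exp(-\Theta(L))$ for $r\ge5$. More recently, Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra\l at and Zhukovskii \cite{KMNPPZ} have studied thresholds for general template graphs, and Dubin and Peled \cite{DP} have described the percolating graphs with the least possible number of edges.

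The link between weak saturation and rigidity is due to Kalai \cite{Kal84}. Lubetzky and Peled \cite{LP23} used algebraic methods to control witnesses for stacked triangulations. Bounding a rigidity rank by exposing the vertices in a well-chosen order is also a known technique; see Vill\'anyi \cite{Vil25}, and \cite{JJV} for related work on graphs covered by cliques.

\subsection{Outline}

Section \ref{S_over} collects the results that we use and explains the strategy. Section \ref{S_rigid} contains the rank inequality and the proof of Theorem \ref{T_rigid}. In Section \ref{S_wit} we count rooted witness graphs. The two bounds in Theorem \ref{T_seed} are proved in Sections \ref{S_UB} and \ref{S_LB}, and Theorem \ref{T_drop} in Section \ref{S_drop}.

\section{Context and proof overview}\label{S_over}

\subsection{The scale $L$}

We identify graphs with their edge sets when convenient. Put $\mu=\lambda-r/2=(d-2)/(2d)$. Then $8/3\le\lambda<d$, $N-1=\lambda d+1$, and
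\begin{equation}\label{E_bal}
\binom t2\le(\lambda-\mu)(t-2)+1,\qquad 2\le t\le r-1.
\end{equation}
With $y=np^\lambda$, we have
\begin{equation}\label{E_L}
\begin{gathered}
np^dL^{d-1}=1,\qquad Lp=(np)^{-1/(d-1)},\\
L/n=(Lp)^d,\qquad L=y^{-1/(d-1)}p^{-\mu}.
\end{gathered}
\end{equation}
We always have $np\to\infty$ and $y=O(1)$. Hence $Lp\to0$, $L=o(n)$, and $L=\Omega(p^{-\mu})$ is at least a fixed power of $n$.

In the {\it $d$-neighbor dynamics}, a vertex becomes infected once it has $d$ infected neighbors. In the $K_r$-dynamics, a vertex with $d$ neighbors in a clique joins that clique. Thus cliques grow at least as far as the $d$-neighbor dynamics. We use two results on the latter, valid for $\Gnp$ throughout our range of $p$.
\begin{itemize}
\item[(N1)] If $M=M(d)$ is large, then a given set of at least $ML$ vertices infects $n-o(n)$ vertices with high probability \cite[Theorem 3.1]{JLTV12}.
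\item[(N2)] With high probability, some set of $O(L/\log(np))$ vertices infects every vertex \cite[Theorem 1.1]{FKR17}.
\end{itemize}

\subsection{Tree witness graphs and fans}

Start with a single edge $f$, and perform the following operation $k$ times: replace an edge by the other $N-1$ edges of a copy of $K_r$ on its endpoints and $d$ new vertices. The result is a {\it tree witness graph (TWG)} of {\it order} $k$ for $f$. It has $dk$ vertices outside $f$ and $\lambda dk+1$ edges, and its closure contains $f$. Let $\FC(k)\le\alpha^k$ be the Fuss--Catalan number counting plane $(N-1)$-ary trees with $k$ internal nodes. Then
\begin{equation}\label{E_rho}
\rho(z)=\sum_{k\ge0}\FC(k)(z^d/\alpha)^k,
\end{equation}
and the series converges uniformly on $[0,1]$. We use three facts from \cite[\S\S3.2, 3.5, 3.7]{BKKP}.
\begin{itemize}
\item[(T1)] On a given set of $dk+2$ vertices, there are $\FC(k)(dk)!/d!^k$ TWGs of order $k$ for a given pair.
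\item[(T2)] If $S$ is a proper edge subset of a TWG for $f$, then $e(S)\le\lambda|V(S)\setminus f|$.
\item[(T3)] For fixed $z>1$, with high probability every pair of vertices has a TWG of order $O(\log n)$ in $\Gnp$.
\end{itemize}
If $T\ne f$ is a TWG for $f$ and $f'\in T$, then re-rooting shows that $T+f-f'$ is a TWG for $f'$. Taking $f'\in S$ and applying (T2) to $S-f'$, we see that every non-empty edge subset $S$ of a TWG satisfies
\begin{equation}\label{E_sub}
e(S)\le\lambda(v(S)-2)+1.
\end{equation}

\begin{definition}[Fans]
Let $J$ be a set of $d$ vertices and let $v\notin J$. A {\it fan} with {\it center} $v$ and {\it roots} $J$ is a union of $d$ TWGs, one for each pair $vx$ with $x\in J$, any two of which share only $v$. Its non-root vertices form its {\it interior}.
\end{definition}

If the roots of a fan lie in a clique, then its center joins that clique. The center is the only cut vertex of a fan, so a fan and its roots determine the $d$ TWGs. By (T1) and \eqref{E_rho}, the expected number of fans in $\Gnp$ with given roots is about $n(\rho p)^d$.

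\subsection{The cost of growing a droplet}\label{S_cost}

For $q=\Theta(p)$, put
\[
\Lambda(x)=n(qx)^d/d!.
\]
Define $k_c$ by $\Lambda'(x)=(x/k_c)^{d-1}$, and put $a_c=(1-1/d)k_c=\max_x(x-\Lambda(x))$. When $q=\rho p$, this is the $a_c$ of Theorem \ref{T_seed}, and $\Lambda(x)$ approximates the expected number of fans rooted in a given set of size $x$.

For $0<a<a_c$, let $x_0=ad/(d-1)$ and
\[
\beta_a(x)=\begin{cases}1/\Lambda'(\max\{x,x_0\}),&x\le k_c,\\ 1,&x>k_c.\end{cases}
\]
This non-increasing function corresponds to the optimal trajectory in \cite{AK21}. It is a factor by which fans should be over-represented for a clique of size $a$ to keep growing. Indeed,
\begin{equation}\label{E_grow}
a+\int_0^x\beta_a\Lambda'\ge x,\qquad x\ge0,
\end{equation}
since the left side is convex and equals $x$ on $[x_0,k_c]$. With $u=a/a_c$, direct integration gives
\[
\int_a^{k_c}\log\beta_a=\big(d(1-u)+(d-1)u\log u\big)a_c,
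\qquad
\int_0^{k_c}(\beta_a-1)\Lambda'=(1-u)a_c.
\]
Therefore,
\begin{equation}\label{E_I}
I(a):=\int_a^{k_c}\log\beta_a-\int_0^{k_c}(\beta_a-1)\Lambda'
=\int_0^\infty h(\beta_a)\Lambda'=(d-1)a_ch(u).
\end{equation}

\subsection{Ruling out other mechanisms}

The main task is the upper bound in Theorem \ref{T_seed}. An event of probability $\exp(-\Theta(L))$ can involve polynomially many arbitrarily placed edges, so it is not enough to examine small subgraphs.

Instead, we explore $\Gnp$ by repeatedly attaching a small witness graph to the part already found. If the graph percolates, the exploration never gets stuck. We show that, apart from fans rooted at $d$-cliques, the possible attachments have total expected number $o(L)$. However, a single exceptional attachment might start a long cascade of new edges inside the explored part, and so create many new $d$-cliques. A rank inequality excludes this. It applies to graphs of any size, and we use it both for the small witness graphs and for the whole explored part.

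\subsection{The order of the droplet}

Above the threshold, TWGs with $O(L)$ vertices in total suffice to create a supercritical clique. In a percolating subgraph, however, these auxiliary vertices must also join the clique. Starting from a clique of size $mL$, the $d$-neighbor dynamics reach a prescribed vertex using about $\log n/\log m$ further vertices. Balancing $mL$ with $L\log n/\log m$ gives $L_*$. For the lower bound, the exploration shows that a large percolating subgraph has $\Omega(L)$ edge-disjoint triangles, and a union bound shows that it then needs $\Omega(L_*)$ vertices.

\section{Rigidity and the spread of edges}\label{S_rigid}

We need only two properties of the generic $d$-dimensional rigidity matroid (see \cite{GSS93}). First, $K_{d+2}$ is a circuit, so that $\langle G\rangle\subset\cl(G)$. Second, adding a new vertex of degree $i\le d$ increases the rank by $i$.

\begin{lemma}[Ordering inequality]\label{L_ord}
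Let $W$ and $\Gamma$ be graphs and $J\subset V(\Gamma)$, with $\Gamma\subset\cl(W\cup K_J)$. Order $V(\Gamma)$ with $J$ first, and let $\deg^-(v)$ be the number of earlier neighbors of $v$ in $\Gamma$. Then
\[
e(W)\ge\sum_{v\notin J}\min\{d,\deg^-(v)\}.
\]
\end{lemma}

\begin{proof}
Start with $K_J$ and add the other vertices in order, each with $\min\{d,\deg^-(v)\}$ of its edges to earlier vertices. The rank increases by the sum above. All edges used lie in $\cl(W\cup K_J)$, so the increase is at most $e(W)$.
\end{proof}

Taking $J=\emptyset$ and $\Gamma=K_k$ recovers the classical fact that a percolating graph on $k$ vertices has at least $dk-\binom{d+1}2$ edges.

\begin{definition}[Blocks]
Suppose that $V(\Gamma)\setminus J$ is partitioned into a sequence of parts, placed after $J$. A {\it block} is a part $P$ of size $d$, together with a pair $f$ of earlier vertices, its {\it hinge}, such that $P\cup f$ is a clique of $\Gamma$. The $N-1$ edges of this clique other than $f$ are its {\it own edges}. Given a family of blocks, we call one of them {\it clean} if every edge of $\Gamma$ that meets it is an own edge of some block in the family.
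\end{definition}

An own edge belongs to the block containing its later endpoint. The contribution of a block to the sum in Lemma \ref{L_ord} is at least
\[
\sum_{i=2}^{d+1}\min\{d,i\}=\lambda d.
\]
Suppose that one of its vertices has an earlier neighbor outside $P\cup f$. Placing that vertex first within $P$ raises this bound to $\lambda d+1$, because $d\ge3$. In this case, we say that the block {\it gains}.

\begin{lemma}[Spread lemma]\label{L_spread}
Suppose that $\Gamma\subset\cl(W\cup K_J)$ has a family of $k$ blocks, and that $e(W)\le\lambda dk+x$. Then all but at most $Nx$ of these blocks are clean.
\end{lemma}

\begin{proof}
By Lemma \ref{L_ord}, at most $x$ blocks gain. Call the others {\it quiet}, and let $Z$ be the set of vertices outside the quiet blocks. An edge that is not an own edge has its later endpoint in $Z$.

Now move $Z$ to the front of the order, keeping $J$ first. The quiet blocks are still blocks. A quiet block that is not clean has a neighbor in $Z$ outside its hinge, so it now gains. If there are $m$ such blocks, then Lemma \ref{L_ord} gives $\lambda d(k-x)+m\le\lambda dk+x$. Hence $m\le(N-1)x$.
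\end{proof}

\begin{proof}[Proof of Theorem \ref{T_rigid}]
If $T$ is made of $\vartheta$ copies of $K_r$, then it consists of an initial edge $f_0$ followed by $\vartheta$ blocks. Let $W$ consist of all but one of the own edges of each block, so that $e(W)=\lambda d\vartheta$ and $T\subset\langle W+f_0\rangle$. Let $J$ be the union of $V(G)$, $f_0$ and the blocks that meet $V(G)$. Then $\Gamma=\cl(G\cup T)$ lies in $\cl(W\cup K_J)$, and at least $\vartheta-x$ blocks remain. By Lemma \ref{L_spread}, all but $N\lambda dx$ of them are clean. Every edge of $\Gamma$ that meets a clean block is in $T$, and $|J\cap V(T)|\le dx+2$.
\end{proof}

\section{Rooted witness graphs}\label{S_wit}

In this section, implicit constants depend only on $r$.

\subsection{Derivations}

Let $J$ be a set of vertices, called {\it roots}. Pairs inside $J$ are {\it free}. A {\it target} is a non-empty set $F$ of non-free pairs that covers at most $r$ vertices, and does not become a copy of $K_r$ when the free pairs in $V(F)$ are added. Non-empty subsets of targets are targets.

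\begin{definition}[Derivations]
A {\it derivation} of a target $F$ is a sequence $(H_i,e_i)_{i=1}^m$, with $m\ge0$, such that
\begin{itemize}
\item $H_i$ is a copy of $K_r$ containing at most two roots;
\item $e_i$ is a non-free edge of $H_i$ that lies in no earlier copy, but lies in $F$ or in a later copy; and
\item every root is a vertex of $\Gamma=F\cup\bigcup_iH_i$.
\end{itemize}
The edges $e_i$ are {\it red}. The {\it witness graph} $W$ consists of the edges of $\Gamma$ that are neither red nor free. The {\it size} of the derivation is $v(\Gamma)$, and we put
\[
s=|V(\Gamma)\setminus(J\cup V(F))|,\quad b=|J\setminus V(F)|,\quad
\Delta=e(W)-e(F)-\lambda s.
\]
We call $\Delta$ the {\it excess}. Note that $d\Delta$ is an integer.
\end{definition}

Started from $W$ and the free edges of $\Gamma$, the dynamics add $e_1,\dots,e_m$ in turn. In particular, $W$ covers all non-root vertices of $\Gamma$.

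For a set $U$ of non-free pairs, let $j(U)$ and $\sigma(U)$ be the numbers of roots and non-roots that it covers, and put
\[
\chi(U)=|U|-\lambda\sigma(U),\qquad \chi_W(U)=|U\cap W|-\lambda\sigma(U).
\]
The next proof is a rooted version of the component induction in \cite{BBM12,BK24}.

\begin{lemma}[Extra roots are costly]\label{L_roots}
Every derivation has $\Delta\ge(\lambda-1)b$.
\end{lemma}

\begin{proof}
Put $g(j)=(\lambda-1)(j-2)-\mathbf 1_{j=0}$. By \eqref{E_bal}, a target $F'$ with $t$ vertices, $j$ of them roots, has at most $\lambda(t-2)+1-\binom j2$ edges. Hence
\begin{equation}\label{E_target}
\chi(F')\le\lambda(j-2)+1-\binom j2\le g(j).
\end{equation}
Both inequalities are equalities if $F'$ is the set of non-free edges of some $H_i-e_i$.

At stage $i$, divide $W\cup\{e_1,\dots,e_i\}$ into the classes generated by declaring two edges equivalent when they lie together in one of $H_1,\dots,H_i$. We claim that every class $C$ satisfies $\chi_W(C)\ge g(j(C))$. At stage $0$, the classes are single edges of $W$ and equality holds.

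Suppose that the claim holds at some stage, and let $F'$ be a target whose edges are all present at that stage. Let $C_1,C_2,\dots$ be the classes that share an edge with $F'$, let $U$ be their union, and put $F_l=F'\cap C_l$. A vertex covered by $U$ but not by $F'$ is covered by some $C_l$ but not by $F_l$. Together with \eqref{E_target}, this gives
\begin{equation}\label{E_glue}
\begin{aligned}
\chi_W(U)-\chi(F')&\ge\sum_l\big(\chi_W(C_l)-\chi(F_l)\big)\\
&\ge\sum_l\big(g(j(C_l))-g(j(F_l))\big)\ge g(j(U))-g(j(F')).
\end{aligned}
\end{equation}
For the last step, note also that if $j(F')=0<j(U)$, then $j(F_l)=0<j(C_l)$ for some $l$.

Apply \eqref{E_glue} at stage $i-1$ to the non-free edges of $H_i-e_i$. We obtain $\chi_W(U)\ge g(j(U))$. The only new class at stage $i$ is $U+e_i$, which has the same values of $\chi_W$ and $j$ as $U$. This proves the claim.

At stage $m$ every class shares an edge with $F$, since each red edge lies in $F$ or a later copy. So \eqref{E_glue} with $F'=F$ gives $\Delta\ge g(|J|)-g(j(F))\ge(\lambda-1)b$.
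\end{proof}

\subsection{The block forest}

We now read a derivation backwards. Put $V_0=J\cup V(F)$ and
\[
P_i=V(H_i)\setminus\Big(V_0\cup\bigcup_{l>i}V(H_l)\Big),
\]
and order $V(\Gamma)$ as $V_0,P_m,\dots,P_1$. Since $P_i$ avoids $e_i$, it has at most $d$ vertices. If it has exactly $d$, then it is a block with hinge $e_i$. These are the {\it blocks of the derivation}. Their hinges are distinct.

Call a block a {\it child} of another if its hinge is an own edge of the other. This arranges the blocks as the internal nodes of a forest of $(N-1)$-ary trees. Its {\it leaves} are the own edges that are not hinges.

\begin{lemma}[Structure of derivations]\label{L_str}
Suppose that a derivation has $k$ blocks, forming $t$ trees. Then $s-dk$, $e(W)-\lambda dk$ and $t$ are all $O(\Delta+1)$. Moreover, $W$ differs from the set of leaves in $O(\Delta+1)$ edges.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L_ord} with $V_0$ in place of $J$. By \eqref{E_bal}, a part with $r-l$ vertices, where $3\le l\le r-1$, contributes at least
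\[
\sum_{i=l}^{r-1}\min\{d,i\}=N-1-\binom l2\ge\lambda(r-l)+\mu.
\]
As $e(W)=\lambda s+e(F)+\Delta$, there are $O(\Delta+1)$ such parts. This proves the first two bounds.

Let $Z$ consist of the vertices outside the clean blocks, together with the hinges of the blocks that are not clean. By Lemmas \ref{L_spread} and \ref{L_roots}, $|Z|=O(\Delta+1)$. We claim that if $H_i$ has a vertex $v\notin Z$, then $P_i$ is a block. Let $w$ be the last vertex of $H_i$. Either $w$ is in the block of $v$, or $vw$ is an own edge of a block with $v$ in its hinge. In both cases, $w$ lies in a clean block $P$, with hinge $f$ say. All earlier neighbors of $w$ are in $P\cup f$, so $V(H_i)=P\cup f$. Since the copies in a derivation are distinct, $P=P_i$.

It follows that every red edge is a hinge or lies inside $Z$. Hence all leaves outside $W$ lie inside $Z$. There are at most $r|Z|$ of them, since each vertex is the later endpoint of fewer than $r$ own edges. On the other hand, the total number of leaves is
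\[
(N-1)k-(k-t)=\lambda dk+t.
\]
Comparing with $e(W)=\lambda dk+O(\Delta+1)$ bounds both $t$ and the number of edges of $W$ that are not leaves.
\end{proof}

\begin{lemma}[Counting witness graphs]\label{L_count}
Given $F$, $J$, $s$ and $\Delta$, the derivations of size at most $v$ in $K_n$ have at most $(\gamma n)^sv^{O(\Delta+1)}$ distinct witness graphs.
\end{lemma}

\begin{proof}
By Lemma \ref{L_str}, there are $v^{O(\Delta+1)}$ choices for $k$, $t$ and the number of blocks in each tree. There are then at most $\alpha^k$ choices for the plane trees, $(n^d/d!)^k$ for the vertex sets of the blocks, and $n^{s-dk}$ for the remaining vertices. The product of these three bounds is $\gamma^{dk}n^s$. The hinges of the top blocks can be chosen in at most $v^{2t}$ ways. Listing the own edges of each block lexicographically, we now know all hinges and leaves. Finally, there are $v^{O(\Delta+1)}$ choices for the edges in which $W$ differs from the set of leaves.
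\end{proof}

\begin{lemma}[Zero excess]\label{L_fan}
Let $F$ be a star joining a non-root to $d$ roots. If a derivation of $F$ has $\Delta=0$, then $W$ is a fan with these roots.
\end{lemma}

\begin{proof}
First consider a derivation of a single edge $f$, with $J=\emptyset$ and $\Delta=0$. In Lemma \ref{L_ord}, the endpoints of $f$ contribute $1$, and $e(W)=\lambda s+1$. So every non-empty part is a block, and no block gains. Looking at its last vertex, we see that each $H_i$ is the clique of a block. The red edges are therefore the hinges, and $W$ is a TWG for $f$. (This case is also proved in \cite[\S4]{BKKP}.)

For the star, Lemma \ref{L_roots} gives $b=0$. In \eqref{E_glue}, with $F'=F$, each class must satisfy
\[
\chi_W(C_l)=g(j(C_l))=g(j(F_l))=\chi(F_l).
\]
A substar with $t\ge2$ edges has $\chi=t-\lambda<g(t)$. Hence each $F_l$ is a single edge, and $C_l$ covers only one root. The copies in $C_l$ thus contain no free edge, and they form a derivation of $F_l$ without roots and with zero excess. So $W$ is an edge-disjoint union of $d$ TWGs. Since $e(W)=d+\lambda s$, they share no vertex other than the center.
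\end{proof}

\section{Sharp upper bound}\label{S_UB}

For use in Section \ref{S_drop}, we include a constant $\tau\in(0,1]$. For Theorem \ref{T_seed} we will take $\tau=1$. Assume that $np\to\infty$ and $\tau z\le1-n^{-\eta}$. Define $\Lambda$ as in Section \ref{S_cost} with $q=\rho(\tau z)p$, and put
\[
\ell=\left\lceil300\lambda\left(1+\frac{\log n}{\log(1/(\tau z))}\right)\right\rceil.
\]
If $p\le n^{-1/2}$, then $\ell=O(1)$. Otherwise, $\ell=O(n^\eta\log n)$ and $Lp\le n^{-1/(2d)}$. So, for any prescribed $C=C(r)$, we can choose $\eta$ such that $\ell^CLp\to0$.

The notation $\tO$ hides powers of $\ell$ with exponents depending only on $r$. Recall that $p\le Lp$, $L/n\le Lp$ and $1/L=O(p^\mu)$. We fix $\eta$ so small that each hidden factor below is negligible against the power of $p$, $Lp$, $L/n$ or $1/L$ with which it is compared.

\subsection{The exploration}

Fix $A\subset[n]$ with $|A|\ge d$. The exploration maintains a graph $B$, initially empty. Put $X=A\cup V(B)$, and let $Y=\langle B\cup K_A\rangle$, a graph on $X$. A derivation {\it fits} if it has size at most $N\ell$, its set of roots is $V(\Gamma)\cap X$, and its free edges lie in $Y$.

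\begin{definition}[Candidates]
A {\it regular candidate} is a fitting derivation with $\Delta=0$, whose target is a star joining a vertex outside $X$ to a $d$-clique of $Y$. An {\it exceptional candidate} is one of the following.
\begin{itemize}
\item[(E1)] A fitting derivation of such a star with $\Delta>0$.
\item[(E2)] A fitting derivation with $|J|\ge3$, whose target is obtained from a copy of $K_r$ with $j$ roots, $2\le j\le d$, by deleting the free edges and one more edge.
\item[(E3)] A fitting derivation of a single edge, of size greater than $\ell$.
\item[(E4)] A derivation, without roots and of size at most $N\ell$, of a pair $f\subset X$ that is not an edge of $Y$, such that $V(\Gamma)\cap X=f$.
\end{itemize}
The {\it weight} of a candidate is $w=p^{e(W)}\tau^s$.
\end{definition}

To explore a graph $G$, take the first candidate, in some fixed order, whose witness graph $W$ has not yet been queried, and ask whether $W\subset G$. If so, {\it accept} it and add $W$ to $B$. Repeat while such a candidate exists. Let $R$ be the number of accepted regular candidates, and let $\kappa$ be the sum of $\Delta+1$ over the accepted exceptional candidates.

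The witness graph of a candidate is non-empty and edge-disjoint from $B$. Once it is accepted, its graph $\Gamma$ is contained in $Y$. Note also that
\begin{equation}\label{E_X}
|X|\le|A|+N\ell(R+\kappa).
\end{equation}

\begin{lemma}[The exploration continues]\label{L_cont}
Suppose that $A\subset V(G)\subset[n]$ and that $G\cup K_A$ percolates. As long as $X\ne V(G)$, some candidate has $W\subset G$, and this $W$ has not been queried.
\end{lemma}

\begin{proof}
Had such a $W$ been queried, it would lie in $B$. So it suffices to find a candidate with $W\subset G$. An edge of $G$ inside $X$ that is not in $Y$ gives (E4), so assume that there is none.

Starting from $G\cup Y$, run the dynamics one edge at a time, allowing only the steps whose copy has at most two vertices in $X$ and whose new edge is not inside $X$. Let $G'$ be the final graph, so that $G'[X]=Y$. Given a target in $G'$ with no edge inside $X$, trace back the steps needed to add its edges. This gives a derivation with $W\subset G$, which fits if its size is at most $N\ell$.

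If the derivation of some edge has size greater than $\ell$, then that of the first such edge has size at most $N\ell$, as in \cite{AL88,BBM12}. This gives (E3). Otherwise, all the derivations just described fit. We are then done if a vertex outside $X$ is joined in $G'$ to a $d$-clique of $Y$, so assume that this is not the case.

In particular, $G'$ is not complete. Since it percolates, some copy $H$ of $K_r$ has exactly one edge $f$ outside $G'$. Let $j=|V(H)\cap X|$. We have $j\ge2$ by the definition of $G'$, and $j\ne r$ since $Y$ is closed. If $j=r-1$, then deleting an endpoint of $f$ in $X$ leaves a vertex joined to a $d$-clique of $Y$, which we have excluded. If $3\le j\le d$, we obtain (E2).

Finally, suppose that $j=2$, so that $f=V(H)\cap X$. If the derivation of some edge of $H-f$ contains a third vertex of $X$, then deleting a different edge of $H-f$ gives (E2). Otherwise, the steps needed for $H-f$ use no free edge, since $f\notin G'$. Appending $(H,f)$ to these steps gives (E4).
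\end{proof}

\subsection{The weight of the queries}

The next two lemmas are deterministic. They hold uniformly over all sequences of answers, as long as $|A|+R+\kappa$ is at most a given constant times $L$. In that case $|X|=\tO(L)$, by \eqref{E_X}.

\begin{lemma}[Regular queries]\label{L_reg}
The regular candidates queried so far have total weight at most $\Lambda(|A|+R+C_0\kappa)+o(L)$, where $C_0=C_0(r)\ge1$.
\end{lemma}

\begin{proof}
By Lemma \ref{L_fan}, their witness graphs are fans rooted at $d$-cliques of the current graph $Y$. By (T1) and \eqref{E_rho}, the fans with given roots have total weight at most $nq^d$. So it suffices to count the $d$-cliques of $Y$. Call a vertex {\it heavy} if its degree in $Y$ is at least $r+\sqrt L$. At most $|X|(r+\sqrt L)^{d-1}=o(L^d)$ of the $d$-cliques contain a vertex that is not heavy. We show that there are at most $|A|+R+O(\kappa)+o(L)$ heavy vertices.

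Order $X$ with $A$ first, followed by the new vertices of each accepted candidate in turn. A fan contributes its center, which has $d$ earlier neighbors in $Y$, and then the blocks of its TWGs. An exceptional candidate contributes the blocks of its derivation and $O(\Delta+1)$ other vertices, in the order of Section \ref{S_wit}. If there are $k$ blocks in all, then Lemma \ref{L_str} gives
\[
e(B)\le dR+\lambda dk+O(\kappa).
\]

Let $S$ contain each vertex of $X$ independently with probability $L^{-1/2}$. Move $S$ to the front and apply Lemma \ref{L_ord} to $Y\subset\cl(B\cup K_{A\cup S})$. Discarding the centers and blocks that meet $S$ loses at most $\lambda d|S|$ from the total $dR+\lambda dk$. Hence at most $O(\kappa+|S|)$ blocks either meet $S$ or gain. A block containing a heavy vertex has at least $\sqrt L$ neighbors outside its clique. With probability at least $1/2$, one of them is in $S$, and then the block meets $S$ or gains. Taking expectations, only $O(\kappa+|X|L^{-1/2})$ blocks contain a heavy vertex. There are at most $|A|+R+O(\kappa)$ vertices outside the blocks, and the result follows.
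\end{proof}

\begin{lemma}[Exceptional queries]\label{L_exc}
For every fixed $M$, the sum of $w\e^{M(\Delta+1)}$ over the exceptional candidates queried so far is $o(L)$.
\end{lemma}

\begin{proof}
All roots of these candidates lie in the current set $X$. Fix a target $F$ and the roots in it. By Lemma \ref{L_count}, the contribution from given values of $s$, $b$ and $\Delta$ is at most
\begin{equation}\label{E_term}
p^{e(F)}(\tau z)^s|X|^bp^\Delta\big(\e^M\ell^{O(1)}\big)^{\Delta+1}.
\end{equation}
We have $|X|\le p^{-4/3}$ and $\Delta\ge(\lambda-1)b\ge5b/3$. Hence $|X|^bp^\Delta\le p^{\Delta/5}$. Similarly, if $b\ge1$, then $|X|^bp^\Delta\le|X|p^{\lambda-1}p^{(\Delta-\lambda+1)/5}$. Summing \eqref{E_term} over $s,b\le N\ell$ and then geometrically over $\Delta$, the contribution of $F$ is
\begin{itemize}
\item $\tO(p^{e(F)})$ in total;
\item $\tO(p^{e(F)}p^{1/(5d)})$ from the terms with $\Delta>0$; and
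\item $\tO(p^{e(F)}Lp^{\lambda-1})$ from the terms with $b\ge1$.
\end{itemize}
We now sum over $F$, using \eqref{E_L}.

{\bf Type (E1).} The total is $\tO(nL^dp^dp^{1/(5d)})=\tO(Lp^{1/(5d)})$.

{\bf Type (E2).} If $j=2$, then $b\ge1$ and $e(F)=\lambda d$. Since $y^dL^2=O(p^{-2\mu})=O(1/p)$, the total is $\tO(y^dL^3p^{\lambda-1})=\tO(Lp^{\lambda-2})$. If $j\ge3$, put $i=r-j$, so that $2\le i\le d-1$ and $e(F)=di-\binom{i-1}2$. Using $1/p=O(L^{1/\mu})$, we find that
\[
n^iL^jp^{e(F)}=L^{d+2-di}p^{-\binom{i-1}2}
=O\big(L^{2-d(i-1)(d-i)/(d-2)}\big)=O(L^{2-d}).
\]

{\bf Type (E3).} Here $s+b+2>\ell$, so $s\ge\ell/3$ or $\Delta\ge\ell/3$. These terms of \eqref{E_term} sum to $\tO((\tau z)^{\ell/3}+p^{\ell/30})=\tO(n^{-10})$, and there are $O(n^2)$ targets.

{\bf Type (E4).} The total is $\tO(L^2p)$.

Each of these bounds is $o(L)$.
\end{proof}

\subsection{Proof of the upper bound}

We prove the upper bound in Theorem \ref{T_seed}(1). By monotonicity in $A$ and the continuity of $h$, we may assume that $0<u<1$. Take $\tau=1$ and explore $G=\Gnp$.

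Given the previous answers, $G$ is conditioned on containing $B$ and on a decreasing event. By Harris's inequality, the next answer is yes with probability at most $p^{e(W)}=w$. Suppose that we assign a number $\theta\ge0$ to each query before it is made. Then
\begin{equation}\label{E_mart}
\exp\Big(\sum_{\text{accepted}}\theta-\sum_{\text{queried}}(\e^\theta-1)w\Big)
\end{equation}
is a supermartingale.

Fix a small $\delta>0$, and put $a=|A|+2C_0\delta L<a_c$ and $m=\lceil k_c-a\rceil$. Stop the exploration as soon as $\kappa>\delta L$ or $R=m$. Until then $|X|<n$, so by Lemma \ref{L_cont} one of these two events occurs if $G\cup K_A$ percolates.

First, take $\theta=M(\Delta+1)$ for exceptional queries and $\theta=0$ for regular ones. By Lemma \ref{L_exc} and Markov's inequality, we stop with $\kappa>\delta L$ with probability at most $\exp(-M\delta L+o(L))$. This is negligible, as $M$ is arbitrary.

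Next, take $\theta=\log\beta_a(a+R)$ for regular queries and $\theta=0$ for exceptional ones. If we reach $R=m$, then the first sum in \eqref{E_mart} is
\[
\sum_{t=0}^{m-1}\log\beta_a(a+t)\ge\int_a^{k_c}\log\beta_a.
\]
By Lemma \ref{L_reg}, the accumulated regular weight $x$ satisfies $x\le\Lambda(a+t)\le\Lambda(k_c)$ throughout the queries made while $R=t$. At such times, $\e^\theta\le\beta_a(\Lambda^{-1}(x))$. So the second sum is at most
\[
\int_0^{\Lambda(k_c)}\big(\beta_a(\Lambda^{-1}(x))-1\big)\,dx=\int_0^{k_c}(\beta_a-1)\Lambda'.
\]
By \eqref{E_I}, we reach $R=m$ with probability at most $\exp(-I(a))$. Letting $\delta\to0$ completes the proof. \qed

\section{Sharp lower bound}\label{S_LB}

Fix an integer $K\ge0$. In this section, all TWGs in a fan have order at most $K$. Let $\rho_K$ be the sum of the terms $k\le K$ in \eqref{E_rho}. Until Section \ref{S_finish}, we define $\Lambda$, $a_c$, $\beta_a$ and $I$ as in Section \ref{S_cost} with $q=\rho_Kp$.

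\begin{proposition}[Growth by fans]\label{P_grow}
Suppose that $np\to\infty$, $z\le1$, and that $a=|A|$ satisfies $a/a_c\to u$. Fix $M$. The probability that $\langle\Gnp\cup K_A\rangle$ contains a clique on at least $ML$ vertices is at least $\exp(-I(a)-o(L))$ if $0<u<1$, and tends to $1$ if $u>1$.
\end{proposition}

\subsection{Growing a clique in rounds}

Fix a small $\eps>0$, and put
\[
\Psi(x)=\begin{cases}a+(1+\eps)\int_0^x\beta_a\Lambda',&u<1,\\
a+(1-\eps)\Lambda(x),&u>1.\end{cases}
\]
By \eqref{E_grow} and the definition of $a_c$, we have $\Psi(x)-x=\Omega(L)$ uniformly in $x\ge a$. Let $s_{-1}=0$, $s_0=a$ and $s_i=\lceil\Psi(s_{i-1})\rceil$, stopping when $s_i\ge ML$. This takes a bounded number of steps. The quantities
\[
m_i=s_i-s_{i-1},\qquad \Lambda_i=\Lambda(s_{i-1})-\Lambda(s_{i-2})
\]
are all $\Theta(L)$.

We accept fans one at a time. Let $B$ be the union of those accepted so far, and let the {\it skeleton} be the graph joining each of their centers to its roots. Let $D\to\infty$ sufficiently slowly. A fan is {\it allowed} if its interior avoids $A\cup V(B)$, and its roots have degree less than $D$ and pairwise distance greater than $D$ in the skeleton.

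Put $U_{-1}=\emptyset$ and $U_0=A$. In round $i$, go through the fans whose root set lies in $U_{i-1}$ but not in $U_{i-2}$. Query each one that is currently allowed, and accept it if it lies in $\Gnp$. The round {\it succeeds}, and ends, once it has accepted $m_i$ fans. We then add their centers to $U_{i-1}$ to obtain $U_i$. Each $U_i$ is a clique in $\langle\Gnp\cup K_A\rangle$. The skeleton always has maximum degree at most $D$ and no cycle of length at most $D$.

\subsection{The queries are nearly independent}

\begin{lemma}\label{L_indep}
Uniformly over all histories, a queried fan $W$ is accepted with conditional probability at least $(1-o(1))p^{e(W)}$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of $W$ and the accepted fans, and put $B'=B\cup W$. By Harris's inequality, as in \cite{BS89,Rio22}, the conditional probability is at least
\begin{equation}\label{E_BS}
p^{e(W)}\Big(1-\sum_{W'}p^{e(W'\setminus B')}\Big),
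\end{equation}
where the sum is over the rejected fans $W'$ that share an edge with $W$. We show that this sum is $o(1)$.

Fix such a $W'$, and define $j$, $\sigma$ and $\chi$ with respect to its roots. Then $\chi(W')=d-\lambda$. If $S\subset W'$ contains $t$ of its $d$ TWGs in full, then (T2) gives
\begin{equation}\label{E_fan}
\chi(S)\le\begin{cases}t-\lambda,&\text{if $S$ covers the center},\\0,&\text{otherwise}.\end{cases}
\end{equation}
In particular, $\chi(S)<d-\lambda$ unless $S=W'$.

{\bf Part 1.} We claim that $W'\not\subset B'$. Suppose otherwise, and let $i$ be the round in which $W'$ was queried. Its interior avoids $A$ and the fans accepted before round $i$. So all its edges lie in members of $\mathcal F$ from round $i$ onwards. Suppose that the interior of $W'$ contains $c$ centers of these members, and that $W'$ contains $t$ of their TWGs in full. Applying (T2) to each of their TWGs gives $e(W')\le\lambda(\sigma(W')-c)+t$. That is,
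\[
t\ge d+\lambda(c-1).
\]
Hence $t>0$, and so $c\ge1$. The $t$ TWGs correspond to edges of the skeleton on the $c$ centers and the $d$ roots of $W'$. These edges form a forest, since $c+d\le D$. Thus $t\le c+d-1$, which forces $c=1$ and $t=d$. So $W'$ contains a member of $\mathcal F$ with the same roots, and equals it by \eqref{E_fan}. This is impossible, as $W'$ was rejected earlier.

{\bf Part 2.} Put $S=W'\cap B'$, a non-empty proper subset of $W'$. There are boundedly many isomorphism types of pairs $(W',S)$, so we may fix one. The graph $B'$ has $O(L)$ vertices and maximum degree $O(D)$. Hence each component $Q$ of $S$ can be placed in $LD^{O(1)}$ ways, and a component that meets $W$ in only $D^{O(1)}$ ways. Each remaining root has $O(L)$ choices, and each remaining interior vertex at most $n$. The contribution of this type to the sum in \eqref{E_BS} is therefore at most
\begin{equation}\label{E_overlap}
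D^{O(1)}\,y^{\sigma(W')-\sigma(S)}L^{d-1}p^{d-\lambda}\prod_QL^{1-j(Q)}p^{-\chi(Q)}.
\end{equation}

A component that avoids the center lies in one TWG. It has $j(Q)\le1$, and $\chi(Q)\le\lambda(j(Q)-2)+1$ by \eqref{E_sub}, so its factor is at most $p^{\lambda-1}$. If no component covers the center, then $\sigma(S)<\sigma(W')$. Since $yL^{d-1}p^{d-\lambda}=1$, the bound \eqref{E_overlap} is then at most $D^{O(1)}p^{\lambda-1}$. Otherwise, the component of the center contains $t<d$ full TWGs and at least $t$ roots. By \eqref{E_fan} its factor is at most $L^{1-t}p^{\lambda-t}$, so \eqref{E_overlap} is at most $D^{O(1)}(Lp)^{d-t}$. Both bounds are $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P_grow}]
If round $i$ fails, then it has queried all of its fans that are still allowed at its end. Only $O(L/D)$ vertices have degree $D$ in the skeleton, and each vertex is within distance $D$ of $o(L)$ others. So only $o(L^d)$ root sets are forbidden. Since also $|A\cup V(B)|=o(n)$, (T1) shows that the sum of $p^{e(W)}$ over the queries of a failed round is at least $(1-o(1))\Lambda_i$.

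Give the successive queries of the round consecutive intervals, of lengths $(1-o(1))p^{e(W)}$, in a Poisson process of rate $1$. By Lemma \ref{L_indep}, we can couple so that a query is accepted whenever its interval contains a point. The intervals have length at most $p^d$, whereas $m_i$ independent uniform points in an interval of length $\Theta(L)$ are more than $p^d$ apart with high probability. So, given the past, the round succeeds with probability at least
\[
(1-o(1))\,\P\big(\mathrm{Poisson}((1-o(1))\Lambda_i)\ge m_i\big).
\]

If $u>1$, then $m_i=(1-\eps)\Lambda_i+O(1)$, and this tends to $1$. If $u<1$, then it is at least $\exp(-\Lambda_ih(m_i/\Lambda_i)-o(L))$. In this case, $m_i/\Lambda_i$ is, up to $o(1)$, the average of $(1+\eps)\beta_a$ over $[s_{i-2},s_{i-1}]$ with respect to $\Lambda'(x)\,dx$. By the convexity of $h$ and \eqref{E_I},
\[
\sum_i\Lambda_ih(m_i/\Lambda_i)\le\int_0^{ML}h((1+\eps)\beta_a)\Lambda'+o(L)=I(a)+O(\eps L).
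\]
Since $\eps$ is arbitrary, the result follows.
\end{proof}

\subsection{Starting and finishing}\label{S_finish}

\begin{lemma}\label{L_start}
Suppose that $np\to\infty$ and $z\le1$. For small fixed $\eps>0$, the graph $\langle\Gnp\rangle$ has a clique on $k=\lceil\eps L\rceil$ vertices with probability at least $\exp(-O(\eps\log(1/\eps))L)$.
\end{lemma}

\begin{proof}
Fix a clique on vertices $v_1,\dots,v_d$. For $t=d+1,\dots,k$, choose a new vertex $v_t$, and join it to $v_{t-1}$ and to $d-1$ other earlier vertices. The resulting graph percolates. The number of choices is
\[
\prod_{t=d+1}^k(n-t+1)\binom{t-2}{d-1}\ge(cnk^{d-1})^{k-d},
\]
for some $c=c(d)>0$. For each choice, consider the event that this graph is an induced subgraph of $\Gnp$, and that no other vertex has $d$ neighbors in it. Since $k^2p+n(kp)^d=O(k)$, this has probability at least $p^{N+d(k-d)}\e^{-O(k)}$. These events are disjoint, because $v_t$ is the only vertex outside $\{v_1,\dots,v_{t-1}\}$ with $d$ neighbors in that set. Summing, and using $nk^{d-1}p^d\ge\eps^{d-1}$, gives the result.
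\end{proof}

\begin{proof}[Proof of Theorem \ref{T_seed}]
It remains to prove (2) and the lower bound in (1). By passing to subsequences, we may assume that $z$ converges. The case $u=1$ follows from the case $u<1$ by monotonicity. Fix a small $\delta>0$, and couple $\Gnp$ to contain independent random graphs $G_0,G_1,G_2,G_3$, where $G_1$ has density $(1-3\delta)p$ and the others have density $\delta p$.

Suppose first that $u>0$. Apply Proposition \ref{P_grow} to $G_1$, with $M=M(\delta)$ large. By (N1), the resulting clique grows in $G_2$ to size $n-o(n)$ with high probability. Given this, all other vertices have $d$ neighbors in the clique in $G_3$ with probability at least
\[
\big(1-\e^{-\Omega(np)}\big)^n.
\]
This is $\e^{-o(L)}$, since $L=n(np)^{-d/(d-1)}$, and it tends to $1$ if $np\gg\log n$. The critical size in Proposition \ref{P_grow} for $G_1$ is at least the $a_c$ of Theorem \ref{T_seed}, and their ratio tends to $1$ as $\delta\to0$ and $K\to\infty$. Together with \eqref{E_I}, this proves both assertions.

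If $u=0$, first use Lemma \ref{L_start} in $G_0$ to create a clique on $\lceil\eps L\rceil$ vertices. Continue as above with this clique in place of $A$, and let $\eps\to0$ before $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C_add}]
Take a set $S$ as in (N2), and add all pairs in $S$ that meet a fixed $d$-subset of $S$. These are at most $d|S|$ edges. The dynamics make $S$ a clique, and the graph then percolates.

Conversely, if adding $t=\lceil cL/\log(np)\rceil$ edges suffices, then $\Gnp\cup K_A$ percolates for some $A$ of size $2t=o(L)$. There are $\exp(O(cL))$ such sets. For small $c$, a union bound and Theorem \ref{T_seed}(1) show that, with high probability, none of them works.
\end{proof}

\section{The supercritical droplet}\label{S_drop}

In this section we prove Theorem \ref{T_drop}. Here $z>1$ is fixed, and constants may depend on $z$.

\subsection{Constructing a droplet}

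Couple $\Gnp$ to contain independent random graphs $G_1,G_2,G_3$, of densities $(1-2\delta)p$, $\delta p$ and $\delta p$, where $(1-2\delta)^\lambda z>1$. All statements in this subsection hold with high probability.

By (N2), some set $S$ of $O(L/\log n)$ vertices infects all of $G_2$. Let $A_0\supset S$ consist of the first $\lceil L_*\rceil$ infected vertices. By (T3), each pair in $S$ that meets a fixed $d$-subset of $S$ has a TWG of order $O(\log n)$ in $G_1$. Let $Q$ be the set of vertices in these TWGs. Then $|Q|=O(L)$, and the dynamics within $A_0\cup Q$ make $A_0$ a clique.

We use $G_3$ to absorb $Q$. Suppose that disjoint layers $A_0,\dots,A_i$, each of size at most $1/p$, have been chosen. The edges of $G_3$ between $A_i$ and the unused vertices have not yet been examined. So the number of unused vertices with $d$ neighbors in $A_i$ is binomial, with mean at least $3c_1L(|A_i|/L)^d$ for some constant $0<c_1<1$. By Chernoff's bound, except with probability $\e^{-\Omega(L)}$, we can choose $A_{i+1}$ among them with
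\[
|A_{i+1}|=\min\big\{\lfloor1/p\rfloor,\lceil c_1L(|A_i|/L)^d\rceil\big\}.
\]
Until the size $\lfloor1/p\rfloor$ is reached, we have $\log(|A_i|/L)\ge\frac12d^i\log\log n$. So it is reached at some step $t$ with $d^t=O(\log n/\log\log n)$. In the same way, we find a layer $A_{t+1}$ of $\Omega(n)$ vertices with $d$ neighbors in $A_t$. All remaining vertices have $d$ neighbors in $A_{t+1}$, and they form the last layer.

For each vertex outside $A_0$, select $d$ neighbors in the previous layer. Let $V_1$ be the smallest set that contains $A_0\cup Q$ and is closed under this selection. Then
\[
|V_1|\le|A_0|+d^{t+3}|Q|=O(L_*).
\]
The subgraph induced by $V_1$ percolates, since $A_0$ becomes a clique and the other vertices join it layer by layer. Adding the vertices outside $V_1$ one at a time, in order of layer, gives percolating subgraphs of all larger orders.

\subsection{Small droplets have few triangles}

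A percolating graph on $k$ vertices has at least $m=dk-\binom{d+1}2$ edges. For large $k$ and $T\le k/6$, the expected number of subgraphs of $\Gnp$ with $k$ vertices, $m$ edges and $T$ edge-disjoint triangles is at most
\begin{equation}\label{E_first}
\binom nk\frac{k^{3T}}{T!}\binom{k^2}{m-3T}p^m
\le\frac{p^{-N}}{T!}\left(\e^{d+1}(k/L)^{d-1}\right)^k.
\end{equation}
Choose $c_0$ with $\e^{d+1}c_0^{d-1}=1/2$. With $T=0$, the sum of \eqref{E_first} over $C\le k\le c_0L$ is $o(1)$ if $C$ is large.

Next, let $T=\lceil\delta L\rceil$, for a small constant $\delta>0$ to be chosen below. For $c_0L\le k\le cL_*$, the logarithm of \eqref{E_first} is at most
\[
O(\log n)+dcL\log n-\Omega(\delta L\log n).
\]
So, if $c=c(\delta)$ is small then, with high probability, every percolating subgraph of order in $[C,cL_*]$ has at least $c_0L$ vertices and fewer than $T$ edge-disjoint triangles. The following result therefore completes the proof of Theorem \ref{T_drop}.

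\subsection{Every droplet has many triangles}

\begin{proposition}
If $\delta>0$ is small then, with high probability, every percolating subgraph of $\Gnp$ with at least $c_0L$ vertices has at least $T=\lceil\delta L\rceil$ edge-disjoint triangles.
\end{proposition}

\begin{proof}
We use the exploration of Section \ref{S_UB} with $\tau=1/(2z)$, and stop it once $R+\kappa\ge\eps L$, where $\eps>0$ is a small constant. Suppose that $G'$ is a percolating subgraph that violates the claim. Explore $G'$ from a set $A$ of $d$ of its vertices, and let $\Sigma$ be the sum of $s$ over the accepted candidates.

In a block forest, at least half of the blocks have at most one child. Suppose that all leaves of such a block lie in $W$. Then $W$ contains all but at most one of its own edges, and hence a triangle of them, as $r\ge5$. Thus a fan contains at least $s/(2d)$ edge-disjoint triangles. By Lemma \ref{L_str}, any witness graph contains at least $s/(2d)-O(\Delta+1)$. Since $B\subset G'$, at all times we have
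\begin{equation}\label{E_Sigma}
\Sigma\le2dT+C_1\kappa,
\end{equation}
for some $C_1=C_1(r)$. If $\eps$ and $\delta$ are small, it follows that
\[
|X|\le d+R+r\kappa+\Sigma<c_0L
\]
until we stop. By Lemma \ref{L_cont}, the exploration reaches $R+\kappa\ge\eps L$.

Given $A$, a run of the stopped exploration is determined by its sequence of answers. Call a run {\it bad} if it ends with $R+\kappa\ge\eps L$ and satisfies \eqref{E_Sigma}. We have shown that if $G'$ exists then, for some $A$, the final graph $B$ of some bad run lies in $\Gnp$. We take a union bound over these runs.

Put $M=1+C_1\log(1/\tau)$. Let $\hat w=\e w$ for regular queries and $\hat w=\e^{M(\Delta+1)}w$ for exceptional ones. By Lemmas \ref{L_reg} and \ref{L_exc}, the sum of $\hat w$ over the queries of any run is $O(\eps^dL)$. This is at most $\eps L/3$ if $\eps$ is small. Answering each query yes with probability $\hat w/(1+\hat w)$ defines a probability measure on the runs. Therefore,
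\[
\sum_{\text{runs}}\ \prod_{\text{accepted}}\hat w
\le\max_{\text{runs}}\prod_{\text{queried}}(1+\hat w)\le\e^{\eps L/3}.
\]
On the other hand, if $\delta$ is small compared with $\eps$, then every bad run satisfies
\[
\prod_{\text{accepted}}\hat w=p^{e(B)}\e^{R+M\kappa}\tau^\Sigma
\ge p^{e(B)}\e^{\eps L}\tau^{2dT}\ge p^{e(B)}\e^{2\eps L/3}.
\]
So the sum of $p^{e(B)}$ over the bad runs is at most $\e^{-\eps L/3}$. There are at most $n^d$ choices for $A$, and the result follows.
\end{proof}

\section{Final remarks}

\subsection{Two routes to percolation}

In the language of statistical physics, Theorem \ref{T_main} says that the Fuss--Catalan threshold behaves as a {\it spinodal point}. The sparse state loses its stability at $z=1$, while the cost of nucleation is still of order $L$. Very close to the threshold, we expect a global fluctuation in the edge density to become cheaper than a droplet. We have not optimized $\eta$, and our arguments do not locate this crossover.

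\subsection{The shape of the droplet}

Theorem \ref{T_drop} determines the order of the smallest droplet only up to constant factors. It is natural to ask whether this order, divided by $L_*$, converges in probability, and how the limit depends on $z$.

\subsection{Other templates}

For cliques, a droplet can absorb one vertex at a time, and Lemma \ref{L_exc} shows that the other attachments are negligible. For a general template graph it may be cheaper to absorb several vertices at once, and there need not be a matroid that is as well matched to the dynamics. Even the order of the nucleation cost remains open in that generality.

\end{document}
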